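\documentclass{amsart}

\usepackage{amssymb,cite}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathbf e}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Decidability of elliptic hypergeometric identities]
{Decidability of identities for elliptic hypergeometric series and integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Sturm bound for elliptic hypergeometric integrals over the unit
torus, of any dimension and with arbitrary weights: a balanced identity that
holds to a computable finite order holds exactly. As a consequence, the
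equality of two superconformal indices with matching anomalies and $R$-charges
between $0$ and $2$ is decidable. We also prove that balanced identities for
terminating multiple elliptic hypergeometric series are decidable.
\end{abstract}

\maketitle

\section{Introduction}
The well-poised Bailey lemma of Andrews \cite{Andrews} and its elliptic version
due to Spiridonov \cite{Sp02} generate many identities from a single one.
Warnaar \cite{Warnaar} added several branches to the resulting tree, but also
observed that some Bailey pairs do not appear to lie on it. Moreover, every new
branch requires a summation formula, which has to be proved by other means.
For terminating ordinary and basic series such formulae are covered by the
theory of Wilf and Zeilberger \cite{WZ}, and for single sums Yen \cite{Yen}
bounded the number of cases that need checking. At the elliptic level there are
proofs in this style of individual identities, see e.g.\ \cite{Sp07}, but we
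know of no general decision procedure.

The problem is more serious for elliptic hypergeometric integrals, which take
the place of nonterminating series. Dolan and Osborn \cite{DO} recognised these
integrals as superconformal indices, so that a duality between gauge theories
predicts an identity. Long lists of such conjectures were compiled by
Spiridonov and Vartanov \cite{SV}. They have been studied one family at a time,
by Bailey lemmas \cite{Sp04}, by the methods of Rains \cite{Rains}, and recently
in \cite{HRW,KY}. When no proof is available, the usual test is to compare the
first few terms of two power series.

Our main result, Theorem~\ref{sturm}, says that this test becomes a proof once
it is carried to a computable order. It is the analogue for elliptic
hypergeometric integrals of Sturm's bound for modular forms \cite{Sturm}.
It needs no root system, no symmetry of the integrand and no free parameter in
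which to write down a difference equation. For terminating series we prove the
corresponding Theorem~\ref{cases}, which allows any number of summations and of
integer parameters, and any mixture of bases $q^i$ and nomes $p^j$.

The key to Theorem~\ref{sturm} is that the values of an integral along an orbit
of a subgroup $\Z^2$ of $\mathrm{SL}(3,\Z)$ form a matrix of finite rank.
For a single elliptic gamma function this reflects the modularity found by
Felder and Varchenko \cite{FV}. For indices it is in the spirit of the
factorisations proposed in \cite{NP,Gadde,JLLL} and of the Bethe ansatz formula
of \cite{BM}. Our proof uses a sheaf on a real torus instead of sums over
residues or vacua, and so requires no genericity assumption. The construction
draws on the description of gamma functions by half-lattices in \cite{FHRZ}, and
on the relation between elliptic difference modules and singular monopoles on a
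three-torus \cite{Mochizuki}.

Series are treated in Section~\ref{secser} and integrals in
Section~\ref{secint}. These two sections are independent.
Section~\ref{secapl} applies the results to Bailey lemmas and to dualities.

In each section the data have a \emph{size} $H\geq 2$. We write $A\ll B$ if
$A\leq H^cB$, where $c$ is computable from the numbers of variables alone
($r,s,m$ in Section~\ref{secser} and $r,m$ in Section~\ref{secint}).
Exponents $c$ of $H$ always have this meaning.

\section{Terminating elliptic hypergeometric series}\label{secser}
Fix $p$ with $0<|p|\leq 1/2$, together with a square root of $p$, and let
\[
\theta(x)=\theta(x;p)=\prod_{j\geq0}(1-xp^j)(1-p^{j+1}/x).
\]
Let $z=(q,a_1,\dots,a_m)$ be indeterminates. A \emph{monomial} is a nonzero
constant times $z^\gamma$, $\gamma\in\Z^{m+1}$. For a monomial $u$, a positive
integer $b$ and $\ell\in\Z$ we define
\[
(u;q^b,p)_0=1,\qquad (u;q^b,p)_{\ell+1}=(u;q^b,p)_\ell\,\theta(uq^{b\ell}),
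\]
with the convention that \emph{a theta factor which vanishes identically is
replaced by $1$}. Termination will be imposed by inequalities instead.
A \emph{term} is a function of $x\in\Z^d$ of the form
\begin{equation}\label{term}
F(x)=q^{Q(x)}u_0u_1^{x_1}\cdots u_d^{x_d}
\prod_l (u'_l;q^{b_l},p)_{\ell_l(x)}^{\pm1}.
\end{equation}
Here $u_i$ and $u_l'$ are monomials, the $\ell_l$ are affine forms with integer
coefficients, and $Q$ is an integer-valued polynomial of degree at most two.
Fractional powers of the variables are removed by substitution. Different
nomes are brought to a common one by
$\theta(x;p)=\prod_{j=0}^{k-1}\theta(xp^j;p^k)$.

A meromorphic function $f$ on $(\C^*)^M$ is of \emph{type} $(G,\chi)$ if
\[
f(p^\lambda Z)=\chi(\lambda)\,p^{-\lambda\cdot G\lambda/2}Z^{-G\lambda}f(Z),
\qquad \lambda\in\Z^M,
\]
where $G$ is a symmetric integer matrix and $\chi\colon\Z^M\to\C^*$ is a
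homomorphism. We call $G_{ii}$ the degree in $Z_i$, and call $f$
\emph{elliptic} if it is of type $(0,1)$. A monomial has $G=0$, and
$\theta(CZ^\gamma)$ has $G=\gamma\gamma^T$ and
$\chi(\lambda)=(-p^{1/2}/C)^{\gamma\cdot\lambda}$. Hence every value of a term
has a type. A substitution $Z_i=\prod_j z_j^{A_{ij}}$ changes $(G,\chi)$ into
$(A^TGA,\chi\circ A)$.

\begin{definition}\label{defser}
A terminating series is a function
\[
S(n)=\sum_\nu\ \sum_{k\in\Z^r:\,(n,k)\in P_\nu}F_\nu(n,k),\qquad n\in\Z^s,
\]
where $\nu$ runs over a finite set, the $F_\nu$ are terms, and each $P_\nu$ is
defined by finitely many integer affine inequalities and has finite fibres
over $\Z^s$. It is balanced if, on all of $\Z^{s+r}$, the type of $F_\nu(n,k)$
is independent of $\nu$ and $k$. It has size at most $H$ if the numbers of
terms, factors and inequalities, and the absolute values of all exponents, of
the $b_l$ and of the coefficients of all forms, are at most $H$.
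\end{definition}

This notion of balancing is a form of Spiridonov's total ellipticity
\cite{Sp02a}. We compare it with the usual one in Section~\ref{secapl}.
After dividing a balanced series by $F_1(n,0)$, all values $F_\nu(n,k)$ are
elliptic.

Let $y=(y_1,\dots,y_s)$ and $Z=(y,z)$. Put $D_i=N$ if $Z_i$ is one of the $y$'s
and $D_i=N^3$ otherwise. Let $\Theta_N$ be the space of holomorphic functions
$g(Z)$ which are multiplied by $Z_i^{-D_i}$ when $Z_i$ is replaced by $pZ_i$.
For the Laurent coefficients this means
\begin{equation}\label{laurent}
g_{\mu+D_ie_i}=p^{\mu_i}g_\mu ,
\end{equation}
with $e_i$ the $i$th unit vector. Thus $\dim\Theta_N=N^{s+3m+3}$.

We can now state the three results of this section.

\begin{theorem}\label{rec}
Let $S$ be a terminating series of size at most $H$ with all $F_\nu(n,k)$
elliptic. For $N\geq H^c$ and $1\leq i\leq s$ there are
$h_0,\dots,h_{N-1}\in\Theta_N$, not all zero, such that
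\[
\sum_{j=0}^{N-1}h_j(q^n,z)\,S(n+je_i)=0\qquad\text{for all }n\in\Z^s.
\]
\end{theorem}

\begin{theorem}\label{cases}
Let $S$ be a balanced terminating series of size at most $H$. If $S(n)=0$
whenever $\max_i|n_i|\leq H^c$, then $S(n)=0$ for all $n\in\Z^s$.
\end{theorem}

\begin{theorem}\label{algser}
Let $p=e^{2\pi\ii\tau}$ vary, $\im\tau>0$. Consider terminating series that are
balanced for all $\tau$ and whose constants are roots of unity times rational
powers of $p$, an additional rational factor being allowed in $u_0$. There is
an algorithm that decides whether such a series vanishes for all $n$ and $\tau$.
\end{theorem}

The proofs use two lemmas. The second locates the points at which a coefficient
of the recurrence can vanish.

\begin{lemma}\label{grid}
A holomorphic function of given type, with degrees $G_{ii}\geq0$, is determined
by its values on any grid $\prod_i\Omega_i$ in which $\Omega_i$ consists of
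$G_{ii}+1$ points that are distinct modulo $p^{\Z}$. In particular such
functions form a space of dimension at most $\prod_i(G_{ii}+1)$.
\end{lemma}

\begin{lemma}\label{zeros}
Let $N$ exceed a constant computable from $s$ and $m$, and let
$0\neq h\in\Theta_N$. If $h(q^n,z)$ vanishes identically in $z$, then
$\alpha\cdot n+\beta=0$ for some $\alpha\in\Z^s\setminus\{0\}$ and $\beta\in\Z$
with $|\alpha_i|,|\beta|<2N^3$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{grid}]
In one variable a nonzero holomorphic function of degree $g$ has exactly $g$
zeros modulo $p^\Z$. Apply this to each variable in turn.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{zeros}]
Write exponents as $\mu+D\lambda$, where $D=\operatorname{diag}(D_i)$ and
$0\leq\mu_i<D_i$. By \eqref{laurent},
\[
|h_{\mu+D\lambda}|\leq |h_\mu|\prod_i 2^{-N\binom{|\lambda_i|}{2}}.
\]
So there is a coefficient $h_{\mu^0}$ of largest modulus with $\lambda=0$, and
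we may take it to be $1$. The moduli of all coefficients with some
$|\lambda_i|\geq2$ add up to at most
\[
N^{s+3m+3}\bigl((3+2^{2-N})^{s+m+1}-3^{s+m+1}\bigr),
\]
which is less than $1$ for large $N$. If $h(q^n,z)=0$, there must therefore be
an exponent $\mu^1\neq\mu^0$, with all $|\lambda_i|\leq1$, that gives the same
power of $z$ as $\mu^0$ when $y=q^n$. Then
$\mu^1-\mu^0=(\alpha,\beta,0,\dots,0)$ with $\alpha\cdot n+\beta=0$, and
$\alpha\neq0$ because $\mu^1\neq\mu^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rec}]
As in Sister Celine's method \cite{WZ}, we first find a recurrence for the
summand whose coefficients are free of $k$. Put $d=s+r$, $x=(n,k)$ and
$f_\nu=1_{P_\nu}F_\nu$. Let $v$ run over the $N^{r+1}$ vectors $(je_i,w)$ with
$0\leq j,w_1,\dots,w_r<N$. We look for $g_v\in\Theta_N$, not all zero, such that
\begin{equation}\label{celine}
\sum_v g_v(q^n,z)f_\nu(x+v)=0\qquad\text{for all $\nu$ and all }x\in\Z^d.
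\end{equation}
There are $N^{d+3m+4}$ complex unknowns. It is thus enough to show that, for
each $\nu$, \eqref{celine} follows from $\ll N^{d+3m+3}$ homogeneous linear
conditions. We fix $\nu$ and drop it from the notation.

List the affine forms $\ell$ that occur in \eqref{term} or define $P$. Choose an
integer $T\ll N$ with $|\ell(x+v)-\ell(x)|\leq T-H$ for all $\ell$ and $v$.
Divide $\Z^d$ into \emph{cells} by recording, for each $\ell$, the value
$\ell(x)$ if $|\ell(x)|\leq T$ and its sign otherwise. The hyperplanes
$\ell=\pm(T+\frac12)$ cut $\R^d$ into $\ll1$ regions. Consider a region in which
the linear parts of the forms with $|\ell(x)|\leq T$ have rank $\rho$. It contains
at most $(2T+1)^\rho$ cells. On each cell $\Omega$ these forms have fixed
values, and the integer solutions of the resulting equations are
\[
x=x^0+A\xi,\qquad \xi\in\Z^{d-\rho},
\]
where $x^0$ has entries $\ll N$ and $A$ has entries $\ll1$ in absolute value.

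By the choice of $T$, whether $x+v\in P$ does not depend on $x\in\Omega$.
The ratio $F(x+v)/F(x)$ is a monomial in $q^x$ and $z$ times some of the factors
\begin{equation}\label{factors}
\theta\bigl(u_l'q^{b_l(\ell_l(x)+j)}\bigr),\qquad |j|\leq T-H,
\end{equation}
each to the power $\pm1$, the selection depending only on $v$. Substitute
$x=x^0+A\xi$ and replace $q^\xi$ by new variables $X$, again replacing
identically vanishing factors by $1$. The ratio becomes a function $R_v(X,z)$,
and the product of all factors \eqref{factors} becomes a holomorphic function
$\Delta(X,z)$. A factor \eqref{factors} can vanish identically in $z$ only if
$|\ell_l(x)|\leq T$, and for $x\in\Omega$ such a factor does not involve $X$.
Hence, for $x\in\Omega$, we have $\Delta(q^\xi,z)\neq0$ and
$R_v(q^\xi,z)=F(x+v)/F(x)$.

The function $R_v$ is elliptic. Indeed, let $(G,\chi)$ be its type. Constant
factors do not affect types. So for every $\xi\in\Z^{d-\rho}$ the substitution
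$X=q^\xi$ turns $(G,\chi)$ into the type of $F(x+v)/F(x)$, which is $(0,1)$.
Thus $\lambda\cdot G\lambda=0$ and $\chi(\lambda)=1$ for every integer vector
$\lambda$ whose $q$-coordinate is $1$. This forces $G=0$ and $\chi=1$.

Let $y(X,q)$ be the result of the same substitution in $q^n$. It follows that
\[
\Delta(X,z)\sum_{v:\ \Omega+v\subseteq P}g_v\bigl(y(X,q),z\bigr)R_v(X,z)
\]
is holomorphic, of a type that does not depend on the choice of the $g_v$.
Its degree is $\ll N$ in each $X_j$. Its degree in each of the $m+1$ variables
$z$ is $\ll N^3$, since there are $\ll N$ factors \eqref{factors} and all
exponents of $q$ in them and in $y(X,q)$ are $\ll N$. By Lemma~\ref{grid} its
vanishing amounts to $\ll N^{d-\rho+3m+3}$ conditions, and it implies
\eqref{celine} on $\Omega$. Summing over the cells gives the required count.

Now put $S(n;t)=\sum_{\nu,k}f_\nu(n,k)t^{-k}$, a Laurent polynomial in
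$t=(t_1,\dots,t_r)$, and $g_j(t)=\sum_w g_{(je_i,w)}t^w$. By \eqref{celine},
\[
\sum_j g_j(q^n,z;t)\,S(n+je_i;t)=0 .
\]
Expand about $t=(1,\dots,1)$. Let $(t-1)^\kappa$ be a monomial of least total
degree that occurs in some $g_j(t)$, and let $h_j\in\Theta_N$ be its coefficient
in $g_j(t)$. The coefficient of $(t-1)^\kappa$ in the last equation is the
desired recurrence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cases}]
We use induction on $s$, the case $s=0$ being trivial. We may assume that all
$F_\nu(n,k)$ are elliptic. Choose $N\ll1$ to which Theorem~\ref{rec} and
Lemma~\ref{zeros} apply, and fix a recurrence in each direction $i$. Call $n$
\emph{singular} if $h_j(q^{n-je_i},z)=0$ for some $i$, where $h_j$ is the first
or the last nonzero coefficient of the $i$th recurrence.

By Lemma~\ref{zeros} a singular point lies on a hyperplane with integer
coefficients $\ll1$. The lattice points of this hyperplane are $n^0+An'$,
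$n'\in\Z^{s-1}$, where $n^0$ and $A$ have entries $\ll1$. Then $S(n^0+An')$ is a
balanced series of size $\ll1$ in $s-1$ parameters. By induction there is a $B$
with $N\leq B\ll1$ such that, if $S$ vanishes for $\max|n_i|\leq B$, it vanishes
at all singular points.

Assume this, and let $S(n)\neq0$ with $\sum|n_i|$ minimal. Then $n$ is not
singular and $|n_i|>B$ for some $i$. The $i$th recurrence expresses $S(n)$
through the values $S(n-j\operatorname{sgn}(n_i)e_i)$ with $0<j<N$. These vanish
by minimality, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algser}]
By analyticity we may restrict to $|p|\leq1/2$, so that Theorem~\ref{cases}
leaves finitely many $n$. For each of them clear denominators and apply
Lemma~\ref{grid} with a grid of roots of unity. We are left with finitely many
explicit polynomials in rational powers of $p$ and in values
$\theta(e^{2\pi\ii(\alpha\tau+\beta)})$ with $\alpha,\beta\in L^{-1}\Z$, for a
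known $L$. Up to a root of unity and a rational power of $p$, each nonzero value
is a Siegel function. These are modular functions of level $12L^2$, holomorphic
for $\im\tau>0$ and with explicitly known orders at the cusps
\cite[Chapter~2]{KL}.

Each expression is thus a finite sum $\sum_\rho p^\rho f_\rho(\tau)$ with
$\rho\in\mathbb Q$ and $f_\rho$ modular. No power $p^\rho$ with $\rho\neq0$ is
algebraic over the modular functions of a given level, because it takes
infinitely many values on each orbit of the congruence subgroup. So the sum
vanishes if and only if every $f_\rho$ does. By the valence formula this is
decided by a computable number of Fourier coefficients.
\end{proof}

\section{Elliptic hypergeometric integrals}\label{secint}
From now on $p$ and $q$ both vary, and $\e(x)=e^{2\pi\ii x}$. The elliptic gamma
function
\[
\Gamma(x)=\Gamma(x;p,q)=\prod_{j,k\geq0}\frac{1-p^{j+1}q^{k+1}/x}{1-p^jq^kx}
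\]
satisfies
\begin{equation}\label{gamma}
\Gamma(qx)=\theta(x;p)\Gamma(x),\qquad
\frac1{\Gamma(x)\Gamma(1/x)}=\theta(x;p)\theta(1/x;q).
\end{equation}
Let $z=(z_0,\dots,z_m)$, and call $\gamma_0$ the \emph{degree} of
$\pm z^\gamma$, $\gamma\in\Z^{m+1}$. We take
\begin{equation}\label{range}
\begin{gathered}
p=z^{\pi_1},\qquad q=z^{\pi_2},\qquad t_l=\varepsilon_lz^{\gamma^{(l)}}
\quad(\varepsilon_l=\pm1),\\
\deg p>0,\qquad\deg q>0,\qquad 0<\deg t_l<\deg pq.
\end{gathered}
\end{equation}
For finite lists of vectors $\alpha_l\in\Z^r$ and $\beta\in\Z^r\setminus\{0\}$
we consider
\begin{equation}\label{integral}
I(z)=(p;p)_\infty^r(q;q)_\infty^r\int_{|X_1|=\dots=|X_r|=1}
\frac{\prod_l\Gamma(t_lX^{\alpha_l})}{\prod_\beta\Gamma(X^\beta)\Gamma(X^{-\beta})}
\prod_{i=1}^r\frac{dX_i}{2\pi\ii X_i}.
\end{equation}
We allow $\alpha_l=0$ and $r=0$. Since $1/\Gamma(t)=\Gamma(pq/t)$, this includes
prefactors and closed form evaluations. The integral is holomorphic where $p$,
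$q$ and all $t_l$ and $pq/t_l$ have modulus less than $1$, and it is a power
series in these quantities with integer coefficients. Its terms of degree at
most $B$ are finite in number, and are found by expanding the integrand and
taking the constant term in $X$.

For $\mu\in\C^{m+1}$ put
\[
\omega_1=\pi_1\cdot\mu,\qquad\omega_2=\pi_2\cdot\mu,\qquad
Q=\tfrac12(\omega_1+\omega_2),\qquad u_l=\gamma^{(l)}\cdot\mu,
\]
and $P(v)=v^3/6-(\omega_1^2+\omega_2^2)v/24$. The \emph{anomaly} of
\eqref{integral} is the cubic form in $w\in\C^r$ and $\mu$ given by
\begin{equation}\label{anomaly}
\E=\sum_lP(\alpha_l\cdot w+u_l-Q)
+\sum_\beta\bigl(P(Q+\beta\cdot w)+P(Q-\beta\cdot w)\bigr)+rP(Q).
\end{equation}
Its role in modular transformations of the integrand was pointed out in
\cite{SV12,BRS}.

\begin{definition}\label{defint}
The integral \eqref{integral} is balanced if $\E$ does not depend on $w$.
An integer combination $J=\sum_\nu c_\nu I_\nu$ of integrals of dimension at most
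$r$, with common $p$ and $q$, is balanced if the $I_\nu$ are balanced and have
the same anomaly. It has size at most $H$ if the numbers of integrals and of
factors, and the absolute values of the $c_\nu$ and of all exponents, are at
most $H$.
\end{definition}

For example, if $r=1$ and the integrand is
$\prod_{l=1}^{2n+6}\Gamma(t_lX)\Gamma(t_l/X)$ divided by
$\Gamma(X^2)\Gamma(X^{-2})$, we recover the familiar condition
$t_1\cdots t_{2n+6}=\pm(pq)^{n+1}$.

Our main result is the following.

\begin{theorem}[Sturm bound]\label{sturm}
Let $J$ be a balanced combination of size at most $H$. If the expansion of $J$
has no term of degree at most $H^c$, then $J=0$. In particular, there is an
algorithm that decides whether a balanced combination vanishes.
\end{theorem}

It is deduced from a modular property. For balanced $J$ set
\[
\widehat J(\mu,\zeta)=\e\Bigl(\frac{\E}{\omega_1\omega_2\zeta}\Bigr)
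J\bigl(\e(\mu_0/\zeta),\dots,\e(\mu_m/\zeta)\bigr),\qquad
\zeta_{jk}=\zeta+j\omega_1+k\omega_2 .
\]
\emph{In the rest of this section $j$ and $k$ are multiples of $24$.}

\begin{theorem}\label{rank}
Let $J$ be a balanced combination of size at most $H$. Let $\im\zeta<0$, and let
$\mu$ be real with $\omega_1,\omega_2>0$ and $0<u_l<2Q$ for all $l$. Then the
infinite matrix $\bigl(\widehat J(\mu,\zeta_{jk})\bigr)_{j,k\in24\Z}$ has rank at
most $H^c$.
\end{theorem}

Each theorem requires a lemma. For $\omega_1,\omega_2>0$, $\im\zeta<0$ and
$\varepsilon=\pm1$ let
\[
G^\varepsilon_\zeta(u)=\e\Bigl(\frac{P(u-Q)}{\omega_1\omega_2\zeta}\Bigr)
\Gamma\bigl(\varepsilon\,\e(u/\zeta);\e(\omega_1/\zeta),\e(\omega_2/\zeta)\bigr).
\]
We abbreviate a subscript $\zeta_{jk}$ to $jk$. The first lemma is a variant of
the modular relations of \cite{FV}.

\begin{lemma}\label{modular}
Let $G=G^\varepsilon$.
\begin{enumerate}
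\item[(i)] $G_{jk}(u+\omega_2)/G_{jk}(u)$ is independent of $j$ and has period
$2\omega_1$ in $u$.
\item[(ii)] $G_{jk}(u+\omega_1)/G_{jk}(u)$ is independent of $k$ and has period
$2\omega_2$ in $u$.
\item[(iii)] $G_{jk}G_{00}=G_{j0}G_{0k}$.
\end{enumerate}
\end{lemma}

The second lemma says that, on average, $J$ is about as large as its leading
monomial. Write $J=\sum_\gamma C_\gamma z^\gamma$ and $K=3(m+1)H$. The exponents
of $p$, $q$, $t_l$ and $pq/t_l$, and hence all $\gamma$ with $C_\gamma\neq0$,
satisfy
\begin{equation}\label{support}
|\gamma_0|+\dots+|\gamma_m|\leq K\gamma_0 .
\end{equation}
Let $\mathcal C$ be the cone of $y\in\R^{m+1}$ with $y_0>0$ and $|y_i|<y_0/(2K)$
for $i\geq1$. For $J\neq0$ and $y\in\mathcal C$ put
$V(y)=2\pi\min\{\gamma\cdot y:\ C_\gamma\neq0\}$.

\begin{lemma}\label{mean}
If $J\neq0$, $y\in\mathcal C$ and $0<\epsilon\leq1$, then
\[
\int_{[0,1]^{m+1}}\Bigl|\log\bigl|J(\e(x+\ii y))\bigr|+V(y)\Bigr|\,dx
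\ll \epsilon V(y)+1+(\epsilon y_0)^{-2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{modular}]
Write $\varepsilon=\e(h)$ with $h\in\{0,\frac12\}$. We have
\[
P(u+\omega_2-Q)-P(u-Q)=\tfrac12\omega_2\bigl(u^2-u\omega_1+\omega_1^2/6\bigr).
\]
Jacobi's imaginary transformation reads
\[
\e\Bigl(\frac{x^2}{2\tau}-\frac x2+\frac\tau{12}\Bigr)\theta\bigl(\e(x);\e(\tau)\bigr)
=\ii\,\e\Bigl(-\frac x{2\tau}-\frac1{12\tau}\Bigr)
\theta\bigl(\e(x/\tau);\e(-1/\tau)\bigr).
\]
Taking $\tau=\omega_1/\zeta$ and $x=h+u/\zeta$, and using \eqref{gamma}, we find
\[
\frac{G_\zeta(u+\omega_2)}{G_\zeta(u)}
=\ii\,\e\Bigl(\frac h2-\frac{(2h+1)u}{2\omega_1}
-\frac{(6h^2+6h+1)\zeta}{12\omega_1}\Bigr)\,
\theta\Bigl(\e\Bigl(\frac{u+h\zeta}{\omega_1}\Bigr);
\e\Bigl(-\frac\zeta{\omega_1}\Bigr)\Bigr).
\]
The right-hand side is invariant under $\zeta\mapsto\zeta+24\omega_1$ and under
$u\mapsto u+2\omega_1$. This proves (i), and (ii) follows by symmetry.

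By (i) and (ii) the meromorphic function $G_{jk}G_{00}/(G_{j0}G_{0k})$ has the
real periods $\omega_1$ and $\omega_2$. If $\omega_1/\omega_2$ is irrational it
is therefore constant. The constant is $1$, because $P(0)=0$ and
$\Gamma(\pm\sqrt{pq})=1$ give $G_\zeta(Q)=1$. The remaining cases of (iii)
follow by continuity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mean}]
At $z=\e(x+\ii y)$ each of $p$, $q$, $t_l$, $pq/t_l$ has modulus at most
$\varrho=e^{-\pi y_0}$. On $|X_i|=1$, the expansion of each
$\Gamma(t_lX^{\alpha_l})$, of each theta function arising from \eqref{gamma},
and of $(p;p)_\infty$ and $(q;q)_\infty$, is majorised by
\[
2\prod_{n\geq1}\Bigl(\frac{1+\varrho^n}{1-\varrho^n}\Bigr)^n
=2\exp\Bigl(\sum_{n\text{ odd}}\frac{2\varrho^n}{n(1-\varrho^n)^2}\Bigr)
\leq2\exp(y_0^{-2}).
\]
Hence $\log\sum|C_\gamma|e^{-2\pi\gamma\cdot y}\ll1+y_0^{-2}$. Since
\[
|J(\e(x+\ii y))|\leq e^{-(1-\epsilon)V(y)}
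\sum_\gamma|C_\gamma|e^{-2\pi\epsilon\gamma\cdot y},
\]
the function $\log|J|+V(y)$ is bounded from above by a quantity of the stated
size. It remains to show that its mean is nonnegative.

This is a standard property of the Ronkin function
$N(y)=\int\log|J(\e(x+\ii y))|\,dx$, cf.\ \cite{PR}. As $\log|J|$ is
plurisubharmonic, $N$ is finite and convex on $\mathcal C$. Both $N$ and $V$ are
continuous, so we may assume that the $y_i$ are linearly independent over
$\mathbb Q$. The minimum defining $V(y)$ is then attained at a single $\gamma$.
The convex function $t\mapsto N(ty)+tV(y)$ tends to $\log|C_\gamma|$ as
$t\to\infty$, and is therefore nonincreasing. Thus
$N(y)+V(y)\geq\log|C_\gamma|\geq0$, because $C_\gamma$ is a nonzero integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank}]
All $I_\nu$ have the same anomaly, so $\widehat J=\sum c_\nu\widehat I_\nu$ and
it suffices to treat one integral $I$. We shall construct a vector space of
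dimension $\ll1$, vectors $s_k$ in it and linear forms $\ell_j$ on it, such that
\begin{equation}\label{pairing}
\ell_j(s_k)=2^r\,\widehat I(\mu,\zeta_{jk}).
\end{equation}

\emph{Step 1: the integrand.}
With $p=\e(\omega_1/\zeta)$ and $q=\e(\omega_2/\zeta)$, let
\begin{gather*}
\kappa_\zeta=\lim_{u\to0}\frac{-1}{2\pi\ii u\,G^+_\zeta(u)}
=\frac{(p;p)_\infty(q;q)_\infty}{\zeta}\,
\e\Bigl(\frac{P(Q)}{\omega_1\omega_2\zeta}\Bigr),\\
\Phi_\zeta(w)=\kappa_\zeta^r\,
\frac{\prod_lG^{\varepsilon_l}_\zeta(\alpha_l\cdot w+u_l)}
{\prod_\beta G^+_\zeta(\beta\cdot w)G^+_\zeta(-\beta\cdot w)} .
\end{gather*}
The exponentials in $\Phi_\zeta$ combine to $\e(\E/\omega_1\omega_2\zeta)$,
which does not depend on $w$. So $\Phi_\zeta$ has period $\zeta$ in each $w_i$,
and the substitution $X_i=\e(w_i/\zeta)$ gives
\begin{equation}\label{additive}
\widehat I(\mu,\zeta)=\int_{[0,\zeta]^r}\Phi_\zeta(w)\,dw .
\end{equation}
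By Lemma~\ref{modular}(iii), which passes to $\kappa_\zeta$ in the limit,
\begin{equation}\label{rankone}
\Phi_{jk}=\Psi_j\Phi_{0k},\qquad\text{where }\Psi_j=\Phi_{j0}/\Phi_{00}.
\end{equation}
This settles the case $r=0$. For $r>0$ the difficulty is that the contour in
\eqref{additive} depends on both $j$ and $k$.

By Lemma~\ref{modular}(i), $\Psi_j$ is invariant under $\omega_2\Z^r$.
By Lemma~\ref{modular}(ii), the function
\begin{equation}\label{cocycle}
R_v(w)=\Phi_{0k}(w+\omega_1v)/\Phi_{0k}(w),\qquad v\in\Z^r,
\end{equation}
does not depend on $k$ and is invariant under $2\omega_2\Z^r+\zeta\Z^r$.

We next record the divisor of $\Phi_{jk}$. Factors with $\alpha_l=0$ are nonzero
constants, and from now on $l$ runs over the others. Write $u_l=2Q\rho_l$ with
$0<\rho_l<1$, and $\varepsilon_l=\e(h_l)$ with $h_l\in\{0,\frac12\}$. For
$\sigma$ in $\Sigma_l=\Z^3-(\rho_l,\rho_l,h_l)$ define the hyperplane
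\[
L_{l,\sigma}=\{w\in\C^r:\ \alpha_l\cdot w
=\sigma_1\omega_1+\sigma_2\omega_2+\sigma_3\zeta\}.
\]
The right-hand side of its equation equals
$(\sigma_1-j\sigma_3)\omega_1+(\sigma_2-k\sigma_3)\omega_2+\sigma_3\zeta_{jk}$,
and this change of coordinates permutes $\Sigma_l$ because $j$ and $k$ are even.
By the product formula for $\Gamma$, the point $\sigma$ contributes a zero if
$\sigma_1-j\sigma_3$ and $\sigma_2-k\sigma_3$ are both positive, a pole if both
are negative, and nothing otherwise. Neither number is ever zero. Writing
$[\,\cdot\,]$ for the truth value of a statement, we get
\begin{equation}\label{divisor}
\dv\Phi_{jk}=Y_k+Z_j+\sum_l\sum_{\sigma\in\Sigma_l}
\bigl([\sigma_1>j\sigma_3]+[\sigma_2>k\sigma_3]-1\bigr)L_{l,\sigma}.
\end{equation}
Here $Y_k$ and $Z_j$ come from \eqref{gamma}. They are the sums over $\beta$ of
the hyperplanes $\beta\cdot w\in\Z\omega_1+\Z\zeta_{0k}$ and
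$\beta\cdot w\in\Z\omega_2+\Z\zeta_{j0}$, respectively.

\emph{Step 2: a sheaf on a real torus.}
For $t\in\R^r$ let
\[
D(t)=Z_0+\sum_l\sum_{\sigma\in\Sigma_l}
\bigl([\sigma_1>0]-[\sigma_1>\alpha_l\cdot t]\bigr)L_{l,\sigma}.
\]
Only finitely many values of $\sigma_1$ contribute. So $D(t)$ is a locally finite
divisor on $\C^r$, invariant under $\omega_2\Z^r+\zeta\Z^r$. Because the
inequalities are strict, $D(t')\leq D(t)$ for $t'$ near $t$. If $T_v$ denotes
translation by $\omega_1v$, then \eqref{divisor} gives
\begin{equation}\label{shift}
T_v^*D(t+v)=D(t)+\dv R_v,\qquad v\in\Z^r.
\end{equation}

Write points of $\R^{3r}$ as $\xi=(\xi_1,\xi_2,\xi_3)$ with $\xi_i\in\R^r$, and let
\[
W(\xi)=\omega_1\xi_1+\omega_2\xi_2+\zeta\xi_3\in\C^r .
\]
Let $\F_\xi$ be the space of meromorphic germs $g$ at $W(\xi)$ such that
$g=0$ or $\dv g\geq D(\xi_1)$ near $W(\xi)$. Since $D(t')\leq D(t)$ for $t'$
near $t$, a representative of such a germ satisfies the condition at all nearby
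$\xi$. So the $\F_\xi$ are the stalks of a subsheaf of $W^{-1}\mathcal M$, where
$\mathcal M$ is the sheaf of meromorphic functions on $\C^r$.

For $\lambda\in\Lambda=(2\Z)^{3r}$ the map
\begin{equation}\label{action}
g(w)\longmapsto g\bigl(w+W(\lambda)\bigr)/R_{\lambda_1}(w)
\end{equation}
is an isomorphism $\F_{\xi+\lambda}\to\F_\xi$, by \eqref{shift}. These maps
define an action of $\Lambda$, by \eqref{cocycle} and the periodicity of $R_v$.
We thus obtain a sheaf $\F$ of complex vector spaces on the compact torus
$M=\R^{3r}/\Lambda$. Our vector space is $H^r(M,\F)$.

\emph{Step 3: its dimension.}
The hyperplanes $\alpha_l\cdot t\in\Z-\rho_l$ and $t_i\in\Z$ divide $(\R/2\Z)^r$
into $\ll1$ relatively open convex cells $\Omega$, which we lift to $[0,2)^r$.
On each cell $D(t)$ is a constant divisor $D_\Omega$. Let
$E=\C/(2\omega_2\Z+2\zeta\Z)$. The map $\xi\mapsto(\xi_1,W(\xi))$ identifies the
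part of $M$ where $\xi_1\in\Omega$ with $\Omega\times E^r$. There $\F$ is the
inverse image of the line bundle $\mathcal O(-D_\Omega)$ on $E^r$. Hence
\[
H^r_c(\Omega\times E^r,\F)\cong H^{r-\dim\Omega}\bigl(E^r,\mathcal O(-D_\Omega)\bigr),
\]
and the long exact sequences for cohomology with compact support yield
\[
\dim H^r(M,\F)\leq\sum_\Omega
\dim H^{r-\dim\Omega}\bigl(E^r,\mathcal O(-D_\Omega)\bigr).
\]
The divisor $D_\Omega$ is a signed sum of $\ll1$ fibres of the homomorphisms
$\alpha_l,\beta\colon E^r\to E$. Its Chern class is therefore an alternating
integer matrix with entries $\ll1$. By \cite[Theorem~3.5.5]{BL}, each cohomology
group of a line bundle on an $r$-dimensional complex torus has dimension at most
$2^r$ times the reduced Pfaffian of that matrix (the square root of the product
of its nonzero elementary divisors). Consequently $\dim H^r(M,\F)\ll1$,
uniformly in $\mu$ and $\zeta$.

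\emph{Step 4: two families of subtori.}
Let $A_k$ and $B_j$ be the images in $M$ of the subspaces $\xi_2=k\xi_3$ and
$\xi_1=j\xi_3$. Since $\omega_1$ and $\omega_2$ are real and $\zeta$ is not, the
condition $W(\xi)\in L_{l,\sigma}$ means
\begin{equation}\label{incidence}
\sigma_3=\alpha_l\cdot\xi_3,\qquad
\omega_1(\sigma_1-\alpha_l\cdot\xi_1)=-\omega_2(\sigma_2-\alpha_l\cdot\xi_2).
\end{equation}

Suppose first that $\xi_2=k\xi_3$. Under \eqref{incidence} the numbers
$\sigma_1-\alpha_l\cdot\xi_1$ and $\sigma_2-k\sigma_3\neq0$ have opposite signs,
so that $[\sigma_2>k\sigma_3]-1=-[\sigma_1>\alpha_l\cdot\xi_1]$. By
\eqref{divisor},
\[
\dv\Phi_{0k}=D(\xi_1)+Y_k\geq D(\xi_1)\qquad\text{near }W(\xi).
\]
If $\lambda\in\Lambda$ and $\lambda_2=k\lambda_3$, then
$W(\lambda)=\omega_1\lambda_1+\zeta_{0k}\lambda_3$, and \eqref{action} fixes
$\Phi_{0k}$ by \eqref{cocycle}. Hence $\Phi_{0k}$ is a section of $\F$ over $A_k$.

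Suppose next that $\xi_1=j\xi_3$. Under \eqref{incidence} we have
$j\sigma_3=\alpha_l\cdot\xi_1$, and \eqref{divisor} gives
\[
\dv\Psi_j=Z_j-D(\xi_1)\geq-D(\xi_1)\qquad\text{near }W(\xi).
\]
So $\Psi_jg$ is holomorphic for every $g\in\F_\xi$. If $\lambda\in\Lambda$ and
$\lambda_1=j\lambda_3$, then $W(\lambda)=\omega_2\lambda_2+\zeta_{j0}\lambda_3$ and
\[
\Psi_j\bigl(w+W(\lambda)\bigr)=\frac{\Phi_{j0}(w)}{\Phi_{00}(w+\omega_1\lambda_1)}
=\frac{\Psi_j(w)}{R_{\lambda_1}(w)} .
\]
Thus multiplication by $\Psi_j$ turns \eqref{action} into ordinary translation.
The map $W$ identifies $B_j$ with the complex torus
$\bigl(\C/(2\omega_2\Z+2\zeta_{j0}\Z)\bigr)^r$, and we have obtained a morphism
of sheaves $\Psi_j\colon\F|_{B_j}\to\mathcal O_{B_j}$.

\emph{Step 5: the pairing.}
As $A_k$ is compact, the section $\Phi_{0k}$ extends to a tubular neighbourhood
$U_k$, on which $\xi_2-k\xi_3$ ranges over a small ball about $0$. It defines a
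morphism from the constant sheaf $\C$ on $U_k$ to $\F|_{U_k}$. Let $\eta_k$ be
the pull-back under $\xi_2-k\xi_3$ of a compactly supported $r$-form of integral
$1$ on the ball. We define $s_k$ as the image of the class of $\eta_k$ under
\[
H^r_c(U_k,\C)\xrightarrow{\ \Phi_{0k}\ }H_c^r(U_k,\F)\longrightarrow H^r(M,\F).
\]
It does not change when the ball is shrunk. We define $\ell_j$ as the composite
\[
H^r(M,\F)\longrightarrow H^r(B_j,\F|_{B_j})\xrightarrow{\ \Psi_j\ }
H^r(B_j,\mathcal O_{B_j})\longrightarrow\C .
\]
The last map sends a Dolbeault form $\psi$ to
$\int_{B_j}\psi\wedge dw$, where $dw=dw_1\wedge\dots\wedge dw_r$ and $B_j$ is
oriented by $(\xi_2,\xi_3)$.

The intersection $A_k\cap B_j$ consists of the points $(j\xi_3,k\xi_3,\xi_3)$
with $\xi_3\in(\R/2\Z)^r$. Near it, the composite morphism
$\C\to\F\to\mathcal O_{B_j}$ is multiplication by the holomorphic function
$\Psi_j\Phi_{0k}=\Phi_{jk}$, see \eqref{rankone}. By naturality, the image of
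$s_k$ in $H^r(B_j,\mathcal O_{B_j})$ is represented by the $(0,r)$-part of
$\Phi_{jk}\,\eta_k|_{B_j}$. In the coordinates $a=\xi_2-k\xi_3$ and $\xi_3$ on
$B_j$ we have $w=\omega_2a+\zeta_{jk}\xi_3$. By Cauchy's theorem the integral
over $\xi_3$ does not depend on the small vector $a$. Hence
\[
\ell_j(s_k)=\int_{B_j}\eta_k\wedge\Phi_{jk}\,dw
=\int_{[0,2\zeta_{jk}]^r}\Phi_{jk}(w)\,dw .
\]
By \eqref{additive} this is \eqref{pairing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sturm}]
Let $J\neq0$ and let $B$ be the least degree of a term of $J$. We may assume
$B\geq1$, and must show that $B\ll1$. Choose $n\ll1$ larger than the bound of
Theorem~\ref{rank}, and let $j,k\in\{0,24,\dots,24(n-1)\}$. Fix $\zeta=1-\ii$,
let $\mu^0=(1,0,\dots,0)$, and put
\[
\varphi_{jk}(\mu)=\mu/\zeta_{jk},\qquad x_{jk}=1+j\deg p+k\deg q,\qquad
f_{jk}=\frac1{1+x_{jk}^2}.
\]
Recall that $\zeta_{jk}$ depends on $\mu$. We have
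$\im\varphi_{jk}(\mu^0)=f_{jk}\mu^0$.

For $x\geq1$ the second derivative of $1/(1+x^2)$ is at least $1/(2x^4)$.
Hence there is a $\delta>0$ with $1/\delta\ll1$ such that
\[
f_{jk}+f_{j'k'}\geq f_{jk'}+f_{j'k}+\delta\qquad\text{for }j<j',\ k<k'.
\]
It follows that the sum of the $f_{jk}$ along the antidiagonal is smaller, by at
least $\delta$, than their sum along any other permutation.

Each $\varphi_{jk}$ is a projective transformation with Jacobian determinant
$\zeta/\zeta_{jk}^{m+2}$. By \eqref{support}, if all coordinates of
$y-f_{jk}\mu^0$ are at most $\delta'<f_{jk}/(3K)$ in modulus, then
$y\in\mathcal C$ and $|V(y)-2\pi f_{jk}B|\leq2\pi K\delta'B$. We can therefore
choose a polydisc $U$ about $\mu^0$, whose radius is independent of $B$ and has
reciprocal $\ll1$, with the following properties for all $j$ and $k$.
\begin{enumerate}
\item[(a)] The real points of $U$ satisfy the hypotheses of Theorem~\ref{rank},
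and $|\E/\omega_1\omega_2\zeta_{jk}|\ll1$ on $U$.
\item[(b)] $\varphi_{jk}$ is injective on $U$, the reciprocal of its Jacobian is
$\ll1$ in modulus, and $\varphi_{jk}(U)$ has diameter less than $1$.
\item[(c)] For $\mu\in U$ the vector $y=\im\varphi_{jk}(\mu)$ lies in
$\mathcal C$, with $f_{jk}/2\leq y_0\leq1$ and
$|V(y)-2\pi f_{jk}B|\leq\delta B/n$.
\end{enumerate}
The $n\times n$ determinant $\det\widehat J(\mu,\zeta_{jk})$ is holomorphic on
$U$. It vanishes at the real points by Theorem~\ref{rank}, and hence on all of $U$.

Apply Lemma~\ref{mean} with $\epsilon=B^{-1/3}$, integrate over $y$, and change
variables using (b). This gives
\[
\int_U\sum_{j,k}\Bigl|\log\bigl|J(\e(\varphi_{jk}(\mu)))\bigr|
+V(\im\varphi_{jk}(\mu))\Bigr|\ \ll B^{2/3},
\]
the integral being taken with respect to Lebesgue measure. Since
$1/\operatorname{vol}(U)\ll1$, there is a point $\mu\in U$ at which the integrand
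is $\ll B^{2/3}$. At this point (a) and (c) give
\[
\Bigl|\log\bigl|\widehat J(\mu,\zeta_{jk})\bigr|+2\pi f_{jk}B\Bigr|
\leq\frac{\delta B}{n}+H^cB^{2/3}\qquad\text{for all }j,k .
\]
So the antidiagonal term of the determinant is nonzero, and exceeds each of the
other terms in modulus by a factor of at least
\[
\exp\bigl((2\pi-2)\delta B-2nH^cB^{2/3}\bigr).
\]
Because the determinant vanishes, this factor is less than $n!$. As $n\ll1$ and
$1/\delta\ll1$, we conclude that $B\ll1$.
\end{proof}

\section{Applications}\label{secapl}
We first relate Definition~\ref{defser} to the very-well-poised series of
\cite{Warnaar}. The summand of a ${}_{2t+4}V_{2t+3}$ series is
\[
\frac{\theta(aq^{2k})}{\theta(a)}\,q^k
\prod_{b}\frac{(b;q,p)_k}{(aq/b;q,p)_k},
\]
where $b$ runs over $2t$ parameters, one of which is $a$. The usual balancing
condition is $q^2\prod b=(aq)^t$. Solve it for one parameter, and let
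$\bar a,\bar b,\bar q$ be the exponents of $a,b,q$, viewed as linear forms in
$\lambda$. The summand then has
\[
\lambda\cdot G\lambda
=k(\bar a+k\bar q)\Bigl(4\bar q+\sum_b(2\bar b-\bar a-\bar q)\Bigr)=0 .
\]
The product of the theta arguments in the numerator is $q^{-2k}$ times that in
the denominator, so $\chi(\lambda)=(-p^{1/2})^{-2k\bar q}p^{k\bar q}=1$.
The summand is thus elliptic. It remains so when the parameters are replaced by
monomials, including those with $p$-dependent constants that occur in
\cite[Theorems 4.1 and 4.2]{Warnaar}. A proposed summation or transformation
for such series is therefore balanced in our sense as soon as its prefactor is
elliptic. For an $n$ at which the prefactor is not elliptic, the formula can
hold only if both sides vanish.

The base-changing Bailey lemmas of \cite{Warnaar} come down to relations such as
\[
\sum_{k=n'}^n N_{n,k}M_{k,n'}=M'_{n,n'}L_{n'},
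\]
in which all entries are terms. This is an identity with one summation and two
integer parameters. Theorem~\ref{algser} decides every balanced relation of this
kind, whatever the bases $q^i$ and nomes $p^j$ on the two sides. It equally
decides whether two given multiple sums form a Bailey pair, provided the
defining relation is balanced. No path from the unit pair need be known.

\vspace{4mm}

We turn to dualities. The superconformal index of an $\mathcal N=1$ gauge theory
with connected semisimple gauge group is an integral \eqref{integral} divided by
the order of the Weyl group \cite{DO,SV}. The $\beta$ are the positive roots and
the $\alpha_l$ are the weights of the matter representation. Each $t_l$ is
$(pq)^{R_l/2}$ times a monomial in the flavour variables, where $R_l$ is the
$R$-charge. If the $R_l$ are rational and lie in $(0,2)$, then \eqref{range}
holds with $p=(z_0z_1)^D$ and $q=(z_0/z_1)^D$ for a suitable $D$.

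The terms of \eqref{anomaly} that are linear in $w$ vanish by Weyl invariance.
The quadratic and cubic terms vanish when the gauge symmetry, the $R$-symmetry
and the flavour symmetries are free of gauge anomalies. What remains is
determined by the 't~Hooft anomalies \cite{SV12}. Theorem~\ref{sturm} therefore
gives the following.

\begin{theorem}\label{duality}
Consider two anomaly-free gauge theories with connected semisimple or trivial
gauge groups, rational $R$-charges in $(0,2)$, and equal 't~Hooft anomalies.
If their superconformal indices agree up to an order that is computable from the
groups, representations and charges, then the indices are equal.
\end{theorem}

Exceptional groups, product groups and chiral representations are all allowed,
and there need not be any flavour variables. The theorem covers the conformal
dualities between Lagrangian theories in \cite{RZ}, where all $R$-charges are
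$2/3$. It also covers, for each odd $N\geq7$, the identity between integrals for
$\mathrm{SO}(N-4)\times\mathrm{SU}(N)$ and
$\mathrm{USp}(N+1)\times\mathrm{SU}(N-3)$ conjectured in
\cite[Equation (4.37)]{GHW}. There the $R$-charges are $\frac23+\frac2N$ and
$\frac23-\frac4N$ on one side, and $\frac23-\frac2{N-3}$ and
$\frac23+\frac4{N-3}$ on the other.

Identities can also be found in this way. Given balanced integrals
$I_1,\dots,I_n$ with a common anomaly, compute for $B=1,2,\dots$ an integer basis
of the linear relations that hold up to degree $B$, and test its members by
Theorem~\ref{sturm}. These spaces decrease to the space of true relations. So
after finitely many steps all tests succeed, and we have a basis of all linear
relations among the $I_\nu$.

The exponents $c$ that result from our proofs are large, and we do not claim to
have verified any particular conjecture by this method. The results apply to one
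dimension at a time, and Theorem~\ref{sturm} does not cover integrals whose
contours must be deformed because \eqref{range} fails. It remains open whether
the bound can be lowered to orders that are within reach of computation.

\begin{thebibliography}{99}

\bibitem{Andrews}
G.~E. Andrews, \emph{Bailey's transform, lemma, chains and tree}, in Special
Functions 2000, Kluwer, 2001, pp.~1--22.

\bibitem{BM}
F.~Benini and P.~Milan, \emph{A Bethe Ansatz type formula for the superconformal
index}, Comm. Math. Phys. \textbf{376} (2020), 1413--1440.

\bibitem{BL}
C.~Birkenhake and H.~Lange, \emph{Complex Abelian Varieties}, 2nd ed., Springer,
2004.

\bibitem{BRS}
F.~Br\"unner, D.~Regalado and V.~P. Spiridonov, \emph{Supersymmetric Casimir
energy and $\mathrm{SL}(3,\Z)$ transformations}, arXiv:1611.03831.

\bibitem{DO}
F.~A. Dolan and H.~Osborn, \emph{Applications of the superconformal index for
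protected operators and $q$-hypergeometric identities to $\mathcal N=1$ dual
theories}, Nuclear Phys. B \textbf{818} (2009), 137--178.

\bibitem{FHRZ}
G.~Felder, A.~Henriques, C.~A. Rossi and C.~Zhu, \emph{A gerbe for the elliptic
gamma function}, Duke Math. J. \textbf{141} (2008), 1--74.

\bibitem{FV}
G.~Felder and A.~Varchenko, \emph{The elliptic gamma function and
$\mathrm{SL}(3,\Z)\ltimes\Z^3$}, Adv. Math. \textbf{156} (2000), 44--76.

\bibitem{Gadde}
A.~Gadde, \emph{Modularity of supersymmetric partition functions}, JHEP
\textbf{12} (2021), 181.

\bibitem{GHW}
I.~Garc\'ia-Etxebarria, B.~Heidenreich and T.~Wrase, \emph{New $\mathcal N=1$
dualities from orientifold transitions, Part I: Field theory}, arXiv:1210.7799.

\bibitem{HRW}
M.-x. Huang, G.-f. Ren and X.~Wang, \emph{Superconformal index identities for
dual gauge theories}, arXiv:2611.34487.

\bibitem{JLLL}
V.~Jejjala, Y.~Lei, S.~van Leuven and W.~Li, \emph{Modular factorization of
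superconformal indices}, arXiv:2210.17551.

\bibitem{KY}
A.~P. Kels and M.~Yamazaki, \emph{Elliptic hypergeometric sum/integrals for
orthogonal groups and Seiberg duality on the lens space}, arXiv:2611.13803.

\bibitem{KL}
D.~S. Kubert and S.~Lang, \emph{Modular Units}, Springer, 1981.

\bibitem{Mochizuki}
T.~Mochizuki, \emph{Triply periodic monopoles and difference modules on elliptic
curves}, SIGMA \textbf{16} (2020), 048.

\bibitem{NP}
F.~Nieri and S.~Pasquetti, \emph{Factorisation and holomorphic blocks in 4d},
JHEP \textbf{11} (2015), 155.

\bibitem{PR}
M.~Passare and H.~Rullg{\aa}rd, \emph{Amoebas, Monge--Amp\`ere measures, and
triangulations of the Newton polytope}, Duke Math. J. \textbf{121} (2004),
481--507.

\bibitem{Rains}
E.~M. Rains, \emph{Transformations of elliptic hypergeometric integrals}, Ann. of
Math. \textbf{171} (2010), 169--243.

\bibitem{RZ}
S.~S. Razamat and G.~Zafrir, \emph{$\mathcal N=1$ conformal dualities}, JHEP
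\textbf{09} (2019), 046.

\bibitem{Sp02}
V.~P. Spiridonov, \emph{An elliptic incarnation of the Bailey chain}, Int. Math.
Res. Not. \textbf{2002}, no.~37, 1945--1977.

\bibitem{Sp02a}
V.~P. Spiridonov, \emph{Theta hypergeometric series}, in Asymptotic Combinatorics
with Application to Mathematical Physics, Kluwer, 2002, pp.~307--327.

\bibitem{Sp04}
V.~P. Spiridonov, \emph{A Bailey tree for integrals}, Theoret. and Math. Phys.
\textbf{139} (2004), 536--541.

\bibitem{Sp07}
V.~P. Spiridonov, \emph{Short proofs of the elliptic beta integrals}, Ramanujan
J. \textbf{13} (2007), 265--283.

\bibitem{SV}
V.~P. Spiridonov and G.~S. Vartanov, \emph{Elliptic hypergeometry of
supersymmetric dualities}, Comm. Math. Phys. \textbf{304} (2011), 797--874.

\bibitem{SV12}
V.~P. Spiridonov and G.~S. Vartanov, \emph{Elliptic hypergeometric integrals and
't~Hooft anomaly matching conditions}, arXiv:1203.5677.

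\bibitem{Sturm}
J.~Sturm, \emph{On the congruence of modular forms}, Lecture Notes in Math.
\textbf{1240}, Springer, 1987, pp.~275--280.

\bibitem{Warnaar}
S.~O. Warnaar, \emph{Extensions of the well-poised and elliptic well-poised
Bailey lemma}, Indag. Math. (N.S.) \textbf{14} (2003), 571--588.

\bibitem{WZ}
H.~S. Wilf and D.~Zeilberger, \emph{An algorithmic proof theory for
hypergeometric (ordinary and ``$q$'') multisum/integral identities}, Invent.
Math. \textbf{108} (1992), 575--633.

\bibitem{Yen}
L.~Yen, \emph{A two-line algorithm for proving $q$-hypergeometric identities},
J. Math. Anal. Appl. \textbf{213} (1997), 1--14.

\end{thebibliography}

\end{document}
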